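\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\ka}{\mathbf{k}}
\newcommand{\ksep}{\mathbf{k}^{\mathrm{sep}}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rx}{\mathrm{Sh}^{\sigma}(X)}
\newcommand{\pext}{\textup{(Ext)}}

\newtheorem{theorem}{Theorem}[section]
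\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title{Right difference cohomology and ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the range of validity of the exact sequence of Cha{\l}upnik and Kowalski, which relates right difference cohomology to ordinary sheaf cohomology. On big sites, we extend it to all Ext groups, over any difference scheme. On small sites it can fail. For a finite endomorphism of a smooth quasi-projective complex variety, it holds on the \'etale site exactly when the endomorphism is \'etale, and on the Zariski site exactly when the endomorphism is invertible or the dimension is at most one. For inversive coefficients on the \'etale site of a difference field, we find the sequence which replaces it.
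\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
This paper concerns the cohomology of right difference sheaves. Given a scheme $X$ with an endomorphism $\sigma$ and a site on $X$, a \emph{right difference sheaf} is an abelian sheaf $\cF$ together with a morphism $\cF\to\sigma^*\cF$. Cha{\l}upnik and Kowalski \cite{CK} introduced these objects because the sheaf represented by a difference group scheme is of this kind. The associated cohomology groups $H^n_\sigma(X,\cF)$ classify difference torsors for $n=1$, and they serve as the definition of higher difference Galois cohomology. They are computed in \cite{CK} by means of a short exact sequence
\begin{equation}\tag{$*_n$}
0\ra H^{n-1}(X,\sigma^*\cF)_\sigma\ra H^n_\sigma(X,\cF)\ra H^n(X,\cF)^\sigma\ra 0 .
\end{equation}
This sequence is stated in \cite[Theorem 6.6]{CK} for all $\cF$ and for a class of sites which includes the small Zariski site, the small \'etale site and the big flat site. The description of higher difference Galois cohomology in \cite[Theorem 7.11]{CK} is derived from it.

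The neighbouring cases are well understood. Difference torsors were classified by cocycles by Bachmayr and Wibmer \cite{BW} (see also \cite{BW2}), and Toma\v{s}i\'c \cite{Tom} developed the cohomology of difference schemes in the language of topoi. For \emph{left} difference sheaves, whose structure morphism is $\sigma^*\cF\to\cF$, the analogue of $(*_n)$ is \cite[Theorem 3.5]{CK}. Such sheaves also appear in dynamics \cite{Gar,McQ}. Mattis and Wei{\ss} \cite{MW1} described the derived category of pairs $(M,\Phi M\to M)$, for any exact colimit-preserving endofunctor $\Phi$ of a Grothendieck category, and in \cite{MW2} they studied the same question for Frobenius modules. The theorem of \cite{MW1} applies to right difference sheaves whenever $\sigma^*$ has an exact left adjoint, but in general there is no such adjoint. The proof of $(*_n)$ in \cite{CK} is modelled on the left case, where it uses the fact that forgetting the difference structure preserves injectives. That fact is not available in the right case, and it turns out that $(*_n)$ itself may fail. Our aim is to find the sharp form of the theorem.

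Our starting point is that right difference sheaves are the abelian group objects of a topos (Proposition \ref{topos}). This gives the topos-theoretic interpretation asked for in the introduction of \cite{CK}. Working in this topos, we show that $(*_0)$ and $(*_1)$ hold on every site. On the big Zariski, \'etale and flat sites, we prove more than $(*_n)$: for arbitrary $X$ and $\sigma$ and any two right difference sheaves, there is a long exact sequence
\[
\cdots\to\Ext^n_\sigma(\cA,\cF)\to\Ext^n(\cA,\cF)\to\Ext^n(\cA,\sigma^*\cF)\to\Ext^{n+1}_\sigma(\cA,\cF)\to\cdots
\]
(Theorem \ref{big}). The case $\cA=\Zz$ is $(*_n)$, so in particular \cite[Theorem 7.11]{CK} is correct.

On small sites, the answer depends on the geometry of $\sigma$. Our main result (Theorem \ref{main}) settles the case of a finite endomorphism of a smooth connected quasi-projective complex variety. Together with Theorem \ref{big}, it gives the following table.
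\begin{center}
\begin{tabular}{l|l}
site & $(*_n)$ holds for all $n$ and all $\cF$\\ \hline
big flat & always\\
small \'etale & if and only if $\sigma$ is \'etale\\
small Zariski & if and only if $\sigma$ is an automorphism or $\dim X\leqslant 1$
\end{tabular}
\end{center}
In each positive case, the long exact sequence of Ext groups holds as well. In each negative case, $(*_2)$ already fails, so the degree is the smallest possible. The reason is that $(*_2)$ forces the pull-backs of certain torsors by \emph{all} iterates of $\sigma$ to become trivial on \emph{one} covering of $X$ (Proposition \ref{obstruction}). We use the backward orbit of a generic point to construct torsors for which this is impossible.

For the small \'etale site of a difference field $\ka$, we compute the cohomology of all right difference sheaves whose structure morphism is invertible (Theorem \ref{field}). The sequence $(*_n)$ becomes true after the absolute Galois group is replaced by a canonical quotient $\gal(\ka^\natural/\ka)$. This gives a counterexample to $(*_2)$ with constant coefficients $\Zz/2$ (Example \ref{shift}). We do not obtain a necessary and sufficient geometric condition on the small sites of an arbitrary difference scheme. In particular, Theorem \ref{main} does not cover singular varieties or positive characteristic.

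The paper is organized as follows. Section \ref{secconv} fixes the notation, and Section \ref{sectopos} constructs the topos. Section \ref{seccoh} contains the positive results and the obstruction. Sections \ref{secfields} and \ref{secvar}, which are independent of each other, deal with fields and with varieties.

\section{Notation and conventions}\label{secconv}
References to \cite{CK} follow the numbering of the arXiv version. As there, all sites are made small by the choice of a universe. We fix a scheme $X$ and an endomorphism $\sigma$ of $X$.
\begin{itemize}
\item $\mathbf{Z}(X)$ and $\mathbf{E}(X)$ are the small Zariski and \'etale sites. A \emph{big site} is the category of $X$-schemes locally of finite presentation, with the Zariski, \'etale or fppf topology. The last one is denoted by $\mathbf{F}(X)$. For locally Noetherian $X$, it is the big flat site of \cite{CK}.

\item $\cE$ is the topos of sheaves of sets on the chosen site, and $X$ also denotes its final object. The functor $\sigma^*:\cE\to\cE$ preserves colimits and finite limits. Nothing else is used in Sections \ref{sectopos}, \ref{seccomplex} and \ref{secobs}, which therefore apply to any Grothendieck topos with an endomorphism.

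\item For $W\in\cE$ and an abelian sheaf $\cF$, we put $\Gamma(W,\cF)=\Hom(W,\cF)$ and $H^q(W,\cF)=\Ext^q(\Zz[W],\cF)$.

\item $\cE^\sigma$ is the category of pairs $(W,s_W)$, where $W\in\cE$ and $s_W:W\to\sigma^*W$. Its abelian group objects form the category $\rx$ of right difference sheaves. We write $\Ext_\sigma$ for Ext in $\rx$, so that $H^n_\sigma(X,\cF)=\Ext^n_\sigma(\Zz,\cF)$.
\end{itemize}
For $W\in\cE^\sigma$ and $\cF\in\rx$, we have the map
\[
\theta:H^q(W,\cF)\ra H^q(W,\sigma^*\cF),\qquad \theta(a)=s_W^*(\sigma^*a)-(s_\cF)_*(a).
\]
It is natural in $W$ and $\cF$, and it commutes with connecting homomorphisms, since $\sigma^*$ is exact. For $W=X$, its kernel and cokernel are the groups $H^q(X,\cF)^\sigma$ and $H^q(X,\sigma^*\cF)_\sigma$ appearing in $(*_n)$. The same formula defines a map $\theta:\Ext^q(\cA,\cF)\to\Ext^q(\cA,\sigma^*\cF)$ for $\cA\in\rx$.

\begin{definition}
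\begin{enumerate}
\item We say that \emph{$(*_n)$ holds} on a site if, for every $\cF\in\rx$, there exists a short exact sequence $(*_n)$. No naturality is required.

\item We say that \emph{\pext{} holds} if there is a long exact sequence
\[
\cdots\to\Ext^n_\sigma(\cA,\cF)\to\Ext^n(\cA,\cF)\xrightarrow{\theta}\Ext^n(\cA,\sigma^*\cF)\to\Ext^{n+1}_\sigma(\cA,\cF)\to\cdots,
\]
natural in $\cA,\cF\in\rx$.
\end{enumerate}
\end{definition}
Taking $\cA=\Zz$, we see that \pext{} implies $(*_n)$ for all $n$.

\section{The topos of right difference sheaves}\label{sectopos}
In this section, we describe generators of $\cE^\sigma$, which will play the role of small open sets.

\begin{definition}
A class $\cB$ of objects of $\cE$ is \emph{approximating} if the following holds.
\begin{enumerate}
\item Every object of $\cE$ is covered by objects of $\cB$.
\item If $U\in\cB$ and $P\in\cE$, then every morphism $U\to\sigma^*P$ factors through $\sigma^*(f)$, for some $f:V\to P$ with $V\in\cB$.
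\end{enumerate}
A \emph{$\cB$-chain} is an object of $\cE^\sigma$ of the form $\coprod_{n\geqslant0}U_n$, where $U_n\in\cB$ and the structure morphism is given by morphisms $U_n\to\sigma^*U_{n+1}$.
\end{definition}
The class of all objects is approximating. Apart from the description of the generators, the next result is an instance of the general construction of colimits of topoi, for which see \cite{Moe}.

\begin{prop}\label{topos}
The category $\cE^\sigma$ is a Grothendieck topos, generated by the $\cB$-chains for any approximating class $\cB$. The forgetful functor $\cE^\sigma\to\cE$ is conservative, preserves finite limits, and has a right adjoint $r$.
\end{prop}
\begin{proof}
Since $\sigma^*$ preserves colimits and finite limits, these exist in $\cE^\sigma$ and are computed in $\cE$. The forgetful functor is clearly conservative. Hence $\cE^\sigma$ inherits from $\cE$ all of Giraud's axioms, except possibly the existence of a set of generators.

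Let $W\in\cE^\sigma$, and let $w_0:U_0\to W$ be a morphism in $\cE$ with $U_0\in\cB$. Given $w_n:U_n\to W$, we factor $s_Ww_n$ through $\sigma^*(w_{n+1})$, for some $w_{n+1}:U_{n+1}\to W$ with $U_{n+1}\in\cB$. This extends $w_0$ to a morphism from a $\cB$-chain to $W$, so the $\cB$-chains generate.

There is an essentially small approximating class. Indeed, choose a regular cardinal $\kappa$ such that $\cE$ is locally $\kappa$-presentable. Each $P$ is a $\kappa$-filtered colimit of $\kappa$-presentable objects, and $\sigma^*$ preserves this colimit, so the $\kappa$-presentable objects form such a class. Thus $\cE^\sigma$ is a topos, and $r$ exists by the adjoint functor theorem.
\end{proof}
By a \emph{difference covering} of $W\in\cE^\sigma$, we mean an epimorphism $W'\to W$ in $\cE^\sigma$. On abelian group objects, $r$ is right adjoint to an exact functor, so it preserves injectives.

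\begin{remark}
Let $\cG$ be any group object of $\cE^\sigma$. A $\cG$-object $\cP$ is a torsor in $\cE^\sigma$ if and only if it is a torsor in $\cE$. In this case, the equivariant morphism $s_\cP$ amounts to an isomorphism $(s_\cG)_*\cP\cong\sigma^*\cP$. Hence the right difference sheaf torsors of \cite[Definition 7.1]{CK} are precisely the torsors of the topos $\cE^\sigma$, and they are classified by $H^1(\cE^\sigma,\cG)$.
\end{remark}

\section{Right difference cohomology}\label{seccoh}
In this section, we attach to each right difference sheaf a complex of injective right difference sheaves, and we study when it is a resolution.

\subsection{A complex of injectives}\label{seccomplex}
Let $\cF\in\rx$. We choose injective resolutions $\cF\to I^\bullet$ and $\sigma^*\cF\to J^\bullet$ of \emph{ordinary} sheaves. We also choose cochain maps
\[
\alpha:I^\bullet\ra J^\bullet,\qquad \beta:\sigma^*I^\bullet\ra J^\bullet
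\]
extending $s_\cF$ and the identity of $\sigma^*\cF$, respectively. For $W\in\cE^\sigma$ and $x\in\Gamma(W,I^n)$, let $\theta(x)=\beta\circ\sigma^*(x)\circ s_W-\alpha\circ x$. We define
\[
K^n(W)=\Gamma(W,I^n)\oplus\Gamma(W,J^{n-1}),\qquad d(x,y)=(dx,\theta(x)-dy).
\]
The functor $K^n$ is represented by $r(I^n)\oplus r(J^{n-1})$, so $K^\bullet$ is a complex of injective objects of $\rx$. The kernel of $K^0\to K^1$ is $\cF$. By construction, there is a long exact sequence, natural in $W$:
\begin{equation}\label{les}
\cdots\to H^n(K^\bullet(W))\to H^n(W,\cF)\xrightarrow{\theta}H^n(W,\sigma^*\cF)\to H^{n+1}(K^\bullet(W))\to\cdots.
\end{equation}

\begin{lemma}\label{kill}
Let $q\geqslant1$, and let $\cB$ be an approximating class. Assume that, for each $U\in\cB$, the map $\beta:\Gamma(U,\sigma^*I^\bullet)\to\Gamma(U,J^\bullet)$ is surjective on $H^{q-1}$ and injective on $H^q$. Then $K^\bullet$ is exact in degree $q$.
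\end{lemma}
\begin{proof}
Let $(a,b)\in K^q(W)$ be a cocycle, so $da=0$ and $db=\theta(a)$. We must show that it becomes a coboundary on a difference covering of $W$. Let $P\subseteq W\times I^{q-1}$ be the sheaf of pairs $(w,x)$ with $dx=a(w)$. Since $I^\bullet$ is exact in degree $q$, the projection $P\to W$ is an epimorphism. It is therefore enough to start with $(w_0,x_0):U_0\to P$, where $U_0\in\cB$, and to extend $w_0$ to a morphism from a chain on which $(a,b)$ is a coboundary.

Suppose that $(w_n,x_n):U_n\to P$ has been constructed, with $U_n\in\cB$. The element $a'=\sigma^*(a)s_Ww_n$ is a cocycle of $\Gamma(U_n,\sigma^*I^\bullet)$, and
\[
\beta a'=\alpha aw_n+\theta(a)w_n=d(\alpha x_n+bw_n).
\]
By the injectivity on $H^q$, we have $a'=dx'$ for some $x'\in\Gamma(U_n,\sigma^*I^{q-1})$. By the surjectivity on $H^{q-1}$, we can add a cocycle to $x'$ so that
\[
\beta x'=\alpha x_n+bw_n+dy_n\quad\text{for some }y_n\in\Gamma(U_n,J^{q-2}).
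\]
As $\sigma^*$ preserves finite limits, $(s_Ww_n,x')$ is a morphism $U_n\to\sigma^*P$. We factor it through $\sigma^*(w_{n+1},x_{n+1})$, for some $(w_{n+1},x_{n+1}):U_{n+1}\to P$ with $U_{n+1}\in\cB$.

We obtain a chain $W'=\coprod U_n$, a morphism $w=(w_n):W'\to W$ in $\cE^\sigma$, and sections $x=(x_n)$, $y=(y_n)$ over $W'$. On $U_n$ we have $\theta(x)=\beta x'-\alpha x_n=bw_n+dy_n$. Hence $d(x,y)=(aw,bw)$.
\end{proof}

\begin{theorem}\label{criterion}
\begin{enumerate}
\item On every site, $K^\bullet$ is exact in degree $1$, and $(*_0)$, $(*_1)$ hold.
\item Assume that there is an approximating class $\cB$ such that $H^q(U,\sigma^*I)=0$ for all $U\in\cB$, all injective abelian sheaves $I$ and all $q>0$. Then $K^\bullet$ is an injective resolution of $\cF$, and \pext{} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), let $U\in\cE$ be arbitrary. Both complexes in Lemma \ref{kill} have $H^0$ equal to $\Gamma(U,\sigma^*\cF)$. A $1$-cocycle of $\Gamma(U,\sigma^*I^\bullet)$ is a section of $\sigma^*I^0/\sigma^*\cF$, and it is a coboundary exactly when its class in $H^1(U,\sigma^*\cF)$ vanishes. So Lemma \ref{kill} applies with $q=1$ and the class of all objects. It follows that $H^n_\sigma(X,\cF)=H^n(K^\bullet(X))$ for $n\leqslant1$, and we conclude by \eqref{les}.

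For (2), the assumption makes $\beta$ a quasi-isomorphism on sections over each $U\in\cB$. By Lemma \ref{kill}, $K^\bullet$ is a resolution. By adjunction, $\Hom_{\rx}(\cA,K^\bullet)$ is the shifted cone of
\[
\theta:\Hom(\cA,I^\bullet)\ra\Hom(\cA,J^\bullet),
\]
which gives the long exact sequence, naturally in $\cA$. A morphism $\cF\to\cF'$ lifts to the resolutions, compatibly with $\alpha$ and $\beta$ up to homotopy. The lifts and the homotopies define a morphism of the cones extending $\cF\to\cF'$, which gives naturality in $\cF$.
\end{proof}

\subsection{Big sites}
The endomorphism $\sigma$ need not be of finite type, so composition with $\sigma$ need not preserve a big site. The following lemma compensates for this.

\begin{lemma}\label{approx}
Every affine scheme $U$ over $X$ is a directed limit, over $X$, of affine schemes which are locally of finite presentation over $X$.
\end{lemma}
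\begin{proof}
If $X$ is quasi-compact and quasi-separated, this is \cite[Tags 09MV, 01Z6]{Stacks}. It suffices to factor $U\to X$ through a local isomorphism $X'\to X$, where $X'$ is quasi-compact and quasi-separated.

Cover $U$ by finitely many affine opens $U_a$, mapping into affine opens $X_a\subseteq X$. Choose quasi-compact opens $X_{ab}=X_{ba}\subseteq X_a\cap X_b$ containing the image of $U_a\cap U_b$, with $X_{aa}=X_a$. Let $X'_{ab}$ be the union of the sets $X_{a_0a_1}\cap\ldots\cap X_{a_{t-1}a_t}$, over all sequences with $a_0=a$ and $a_t=b$. There are finitely many such sets. Each is quasi-compact, because each successive intersection is taken inside an affine scheme $X_{a_j}$. Since $X'_{ab}\cap X'_{bc}\subseteq X'_{ac}$, the $X_a$ glue along the $X'_{ab}$ to the required scheme $X'$.
\end{proof}

\begin{theorem}\label{big}
For any scheme $X$ and any endomorphism $\sigma$, \pext{} holds on the big Zariski, \'etale and flat sites of $X$.
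\end{theorem}
\begin{proof}
Let $\cB$ consist of the affine schemes in the site, and let $u:U\to X$ belong to $\cB$. By Lemma \ref{approx}, the $X$-scheme $(U,\sigma u)$ is a directed limit of objects $V_i\in\cB$. For $V$ locally of finite presentation over $X$, we have $\Hom_X(\lim V_i,V)=\colim\Hom_X(V_i,V)$ by \cite[Tag 01ZC]{Stacks}. Hence, for a sheaf of sets $P$, the \emph{presheaf} inverse image of $P$ along $\sigma$ has the value $\colim P(V_i)$ at $U$.

Every covering of $U$ is refined by a finite covering by affine schemes. Such a covering is the pull-back of a covering of the same kind of some $V_i$, by \cite[8.8.2, 8.10.5, 11.2.6, 17.7.8]{EGA}. Its iterated fibre products are the limits of the corresponding fibre products over the $V_j$, for $j\geqslant i$. Thus the augmented \v Cech diagram of the presheaf inverse image of $P$, for this covering, is a filtered colimit of augmented \v Cech diagrams of $P$.

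This has two consequences. First, the presheaf inverse image is already a sheaf on $\cB$. So $\Gamma(U,\sigma^*P)=\colim P(V_i)$, and $\cB$ is approximating. Second, if $I$ is an injective abelian sheaf, then $\sigma^*I$ has no higher \v Cech cohomology for the finite affine coverings of objects of $\cB$. By Cartan's criterion \cite[Tag 03F9]{Stacks}, $H^q(U,\sigma^*I)=0$ for $q>0$. Now Theorem \ref{criterion}(2) applies.
\end{proof}

\begin{cor}\label{groups}
Let $G$ be a commutative group scheme locally of finite presentation over $X$, with a homomorphism $G\to{}^\sigma G$. On $\mathbf{F}(X)$, there are natural exact sequences
\[
0\ra H^{n-1}(X,{}^\sigma G)_\sigma\ra H^n_\sigma(X,G)\ra H^n(X,G)^\sigma\ra0 .
\]
If $G$ is smooth, the outer terms can be computed in the \'etale topology.
\end{cor}
\begin{proof}
The sheaf $\sigma^*G$ is represented by ${}^\sigma G$, so the sequence is a case of Theorem \ref{big}. Flat and \'etale cohomology agree for smooth commutative group schemes \cite[Th\'eor\`eme 11.7]{Gro}.
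\end{proof}
When $X$ is the spectrum of a field, this contains \cite[Theorem 7.11]{CK}.

\subsection{Small sites}
We list the cases in which Theorem \ref{criterion}(2) applies with the class of all objects.

\begin{prop}\label{small}
The property \pext{} holds in each of the following cases:
\begin{enumerate}
\item on $\mathbf{Z}(X)$ and $\mathbf{E}(X)$, if $\sigma$ is a universal homeomorphism;
\item on $\mathbf{E}(X)$, if $\sigma$ is \'etale;
\item on $\mathbf{Z}(X)$, if $X$ is an irreducible curve over a field and $\sigma$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
In case (1), $\sigma^*$ is an equivalence. In case (2), it is the restriction to an object of the site, so it has an exact left adjoint. In both cases it preserves injectives.

In case (3), let $I$ be injective, hence flasque, and let $\eta$ be the generic point. Then $I$ maps onto the constant sheaf with value $I_\eta$, and the kernel has zero stalk at $\eta$. Therefore $\sigma^*I$ is an extension of a constant sheaf by a sheaf with zero stalk at $\eta$. Both are flasque, the second because its sections have finite support. So $\sigma^*I$ is flasque. Being flasque is a local property \cite[II.3.1]{God}, so the pull-back of $\sigma^*I$ to the \'etal\'e space of any $W\in\cE$ is flasque as well. Hence $H^q(W,\sigma^*I)=0$ for $q>0$.
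\end{proof}

\subsection{An obstruction}\label{secobs}
The next result extracts from $(*_2)$ a statement about ordinary torsors.

\begin{prop}\label{obstruction}
Assume that $(*_2)$ holds. Let $\cJ$ be an injective abelian sheaf, and let $\cP$ be a $\sigma^*\cJ$-torsor on $X$. Then there is a covering $(U_i\to X)$ such that, for all $i$ and all $n\geqslant0$, the torsor $(\sigma^n)^*\cP$ has a section over $U_i$.
\end{prop}
\begin{proof}
By Theorem \ref{criterion}(1), every class in $H^1(K^\bullet(W))$ dies on a difference covering. By \eqref{les}, this gives the following for all $W\in\cE^\sigma$ and $\cF\in\rx$.
\begin{itemize}
\item[(a)] A class $a\in H^1(W,\cF)$ with $\theta(a)=0$ dies on a difference covering of $W$.
\item[(b)] Each $t\in H^0(W,\sigma^*\cF)$ lies in the image of $\theta$ on a difference covering of $W$.
\end{itemize}
We give $\cJ$ the zero structure morphism, and we choose an exact sequence
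\[
0\ra\cJ\ra\cI\ra\cQ\ra0
\]
in $\rx$ with $\cI$ injective. We denote its connecting homomorphisms, and those of its inverse image, by $\delta$. Let $b\in H^1(X,\sigma^*\cJ)$ be the class of $\cP$.

Since $H^2_\sigma(X,\cI)=0$, the sequence $(*_2)$ gives $H^1(X,\sigma^*\cI)_\sigma=0$. So the image of $b$ in $H^1(X,\sigma^*\cI)$ is $\theta(a)$, for some $a\in H^1(X,\cI)$. The image of $a$ in $H^1(X,\cQ)$ is killed by $\theta$. By (a), it dies on a difference covering $W$ of $X$. Then $a|_W$ comes from $H^1(W,\cJ)=0$, so $a|_W=0$. Consequently $b|_W=\delta(t)$, for some $t\in H^0(W,\sigma^*\cQ)$. By (b), after replacing $W$ by a further difference covering, we have $t=\theta(t')$ with $t'\in H^0(W,\cQ)$. Now
\[
b|_W=\delta\theta(t')=\theta\delta(t')=0,
\]
because $\delta(t')\in H^1(W,\cJ)=0$.

Thus there is a morphism $W\to\cP$ in $\cE$. Iterating $s_W$, we get morphisms $W\to(\sigma^n)^*W\to(\sigma^n)^*\cP$ for all $n$. Any covering over which $W$ has sections is as required.
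\end{proof}

\section{Difference fields}\label{secfields}
In this section, $\ka$ is a field with an endomorphism $s$, and the site is $\mathbf{E}(\spec\ka)$. We extend $s$ to an endomorphism $\bar s$ of $\ksep$. Let $G=\gal(\ksep/\ka)$, and let $\phi:G\to G$ be defined by $\gamma\bar s=\bar s\phi(\gamma)$. Then $\cE$ is the topos of discrete $G$-sets, and $\sigma^*=\phi^*$. A right difference sheaf is a discrete $G$-module $M$ with an additive map $s_M:M\to M$ such that $s_M(\gamma m)=\phi(\gamma)s_M(m)$. We call $M$ \emph{inversive} if $s_M$ is bijective. These notions make sense for any profinite group with a continuous endomorphism.

\begin{lemma}\label{injective}
Let $\phi$ be an injective continuous endomorphism of a profinite group $G$. Then \pext{} holds for the topos of discrete $G$-sets.
\end{lemma}
\begin{proof}
The finite $G$-sets form an approximating class, since a finite subset of a discrete $G$-set generates a finite $G$-set. Let $H\leqslant G$ be open, and let $I$ be an injective discrete $G$-module. For $q>0$, we have
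\[
H^q(H,\phi^*I)=H^q(\phi(H),I)=\colim H^q(H',I)=0,
\]
where $H'$ runs over the open subgroups containing $\phi(H)$; see \cite[I.2.2, Proposition 8]{Serre}. We conclude by Theorem \ref{criterion}(2).
\end{proof}
For example, the lemma applies when $\ka$ is algebraic over $s(\ka)$, because then $\ksep=\ka\cdot\bar s(\ksep)$.

In general, let $N$ be the intersection of all closed normal subgroups $N'\leqslant G$ satisfying $\phi^{-1}(N')\subseteq N'$. Both $N$ and $\phi^{-1}(N)$ satisfy this condition, so $\phi^{-1}(N)=N$. Hence $\phi$ induces an injective endomorphism of $G/N$. Let $\ka^\natural$ be the fixed field of $N$. By Galois theory, it is the largest Galois extension $L$ of $\ka$ such that $L\subseteq\ka\cdot\bar s(L)$.

\begin{theorem}\label{field}
Let $M$ be an inversive right difference sheaf on $\mathbf{E}(\spec\ka)$. Then $G$ acts on $M$ through $\gal(\ka^\natural/\ka)$, and for all $n$ there is a natural exact sequence
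\[
0\to H^{n-1}(\gal(\ka^\natural/\ka),\phi^*M)_\sigma\to H^n_\sigma(\spec\ka,M)\to H^n(\gal(\ka^\natural/\ka),M)^\sigma\to0 .
\]
\end{theorem}
\begin{proof}
If $\phi(\gamma)$ acts trivially on $M$, then $s_M(\gamma m)=s_M(m)$ for all $m$, so $\gamma$ acts trivially. Hence the kernel of the action contains $N$. It follows that the pairs $(G,\phi)$ and $(G/N,\phi)$ have the same category of inversive modules.

For either pair, the inclusion of the inversive modules into all right difference sheaves is exact. It has the left adjoint
\[
M\longmapsto\colim\left(M\xrightarrow{s_M}\phi^*M\xrightarrow{s_M}(\phi^2)^*M\ra\cdots\right).
\]
Indeed, this colimit is inversive, and a morphism $f$ from $M$ to an inversive module $M'$ extends to it uniquely, by $s_{M'}^{-n}f$ on the $n$-th term. The left adjoint is exact. So the inversive modules form a Grothendieck category, and the inclusion preserves injectives. Since $\Zz$ is inversive, $H^n_\sigma(\spec\ka,M)$ is the group $\Ext^n(\Zz,M)$ of the category of inversive modules. It is therefore unchanged when $G$ is replaced by $G/N$, to which Lemma \ref{injective} applies.
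\end{proof}

\begin{example}\label{shift}
Let $\ka=\Cc(x_0,x_1,\ldots)$, and let $s$ be the $\Cc$-linear shift $x_i\mapsto x_{i+1}$. A finite Galois extension $L/\ka$ comes from a finite Galois extension $L_0$ of some $\Cc(x_0,\ldots,x_{n-1})$. The field $L_0$ is linearly disjoint over $\Cc$ from $\bar s^n(\ksep)$, which is the algebraic closure of $\Cc(x_n,x_{n+1},\ldots)$. So $\ker(\phi^n)$ maps onto $\gal(L/\ka)$. As $\ker(\phi^n)\subseteq N$, we get $N=G$ and $\ka^\natural=\ka$. By Theorem \ref{field}, on the small \'etale site we have
\[
H^n_\sigma(\spec\ka,\Zz/2)=0\quad\text{for all }n\geqslant2 .
\]
On the other hand, the homomorphism $f\mapsto\sum_i\ord_{x_i}(f)\bmod 2$ on $H^1(\ka,\Zz/2)=\ka^*/(\ka^*)^2$ is non-zero and $s$-invariant. Hence $H^1(\ka,\Zz/2)_\sigma\neq0$, and $(*_2)$ fails. By Corollary \ref{groups}, the group $H^2_\sigma(\spec\ka,\Zz/2)$ computed on the big flat site is non-zero.
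\end{example}

\section{Endomorphisms of varieties}\label{secvar}
We now turn to the main result. Throughout this section, we make the following assumption.

\begin{assumption}\label{ass}
$X$ is a smooth connected quasi-projective variety of dimension $m$ over $\Cc$, and $\sigma$ is a finite endomorphism of $X$ over $\Cc$.
\end{assumption}

\begin{theorem}\label{main}
On each of the sites $\mathbf{E}(X)$ and $\mathbf{Z}(X)$, the following are equivalent: \pext{} holds; $(*_n)$ holds for all $n$; $(*_2)$ holds. Moreover:
\begin{enumerate}
\item on $\mathbf{E}(X)$, these conditions hold if and only if $\sigma$ is \'etale;
\item on $\mathbf{Z}(X)$, they hold if and only if $m\leqslant1$ or $\sigma$ is an automorphism.
\end{enumerate}
\end{theorem}
By Proposition \ref{small}, the geometric conditions imply \pext. It remains to disprove $(*_2)$ when they fail, which we do in Propositions \ref{etale} and \ref{zariski}.

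\subsection{Backward orbits}
The morphism $\sigma$ is surjective and flat, hence open. In particular, if $Y\subseteq X$ is closed and irreducible, then each irreducible component of $\sigma^{-n}(Y)$ maps onto $Y$.

We fix a countable algebraically closed subfield $k_0\subset\Cc$ over which $X$ and $\sigma$ are defined. Let $k_0(X)$ be the function field of the model over $k_0$, and let
\[
L=\{f\in k_0(X)\mid f\circ\sigma=f\}.
\]
A complex point of $X$ is \emph{generic} if it lies in no proper closed subset defined over $k_0$. Images and preimages of generic points are generic, $\sigma$ is \'etale at them, and $\aut(\Cc/k_0)$ permutes them transitively. For a generic point $h$, let $T_h$ be the Zariski closure of $\bigcup_{n\geqslant0}\sigma^{-n}(h)$. The next lemma is a variant, for backward orbits, of a theorem of Amerik and Campana \cite[Th\'eor\`eme 4.1]{AC}.

\begin{lemma}\label{orbit}
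Let $h$ be generic.
\begin{enumerate}
\item We have $T_{\sigma(h)}=T_h=\sigma^{-1}(T_h)$, and $\sigma$ permutes the irreducible components of $T_h$.
\item The set $T_h$ is defined over the field $\{f(h)\mid f\in L\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\gamma\in\aut(\Cc/k_0)$ with $\gamma(h)=\sigma(h)$. Then $T_h\subseteq T_{\sigma(h)}=\gamma T_h$. The descending chain of closed sets $\gamma^{-n}T_h$ stabilizes, so $\gamma T_h=T_h$. This gives $T_{\sigma(h)}=T_h$, and hence $\sigma(T_h)\subseteq T_h$. Since $\sigma$ is open, taking preimages commutes with taking closures, so $\sigma^{-1}(T_h)\subseteq T_h$. Thus $T_h=\sigma^{-1}(T_h)=\sigma(T_h)$. Every component of $T_h$ is then the image of a component, and (1) follows.

Let $k_T$ be the smallest field of definition of $T_h$ containing $k_0$. An element of $\aut(\Cc/k_0)$ preserves $T_h$ if and only if it fixes $k_T$ pointwise. Every automorphism fixing $h$ preserves $T_h$, so $k_T\subseteq k_0(h)$. Write an element of $k_T$ as $f(h)$, with $f\in k_0(X)$. Since $\gamma$ preserves $T_h$, we get $f(h)=\gamma(f(h))=f(\sigma(h))$. As $h$ is generic, $f\in L$.
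\end{proof}

\subsection{The \'etale site}
We first place a ramified curve inside the closure of a backward orbit.

\begin{lemma}\label{curve}
Assume that $\sigma$ is not \'etale. Then there are closed irreducible curves $C$ and $B=\sigma(C)$ in $X$, a generic point $h\in C$, and a point $\tilde c$ of the normalization $\widetilde C$, lying over $c\in C$, such that:
\begin{enumerate}
\item $C\subseteq T_h$;
\item the points $\sigma(c)$ and $\sigma(h)$ are distinct smooth points of $B$;
\item the map $\widetilde C\to B$ is ramified at $\tilde c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a prime divisor $D$, let $e_D$ be the ramification index of $\sigma$ along $D$. Since $X$ is smooth and the characteristic is zero, a component $R$ of the zero divisor of the Jacobian has $e_R>1$. The divisors $R$ and $\Delta=\sigma(R)$ are defined over $k_0$.

We claim that $\ord_\Delta(f)=0$ for every non-zero $f\in L$. For every $D$ we have $\ord_D(f)=e_D\ord_{\sigma(D)}(f)$. Let $\Sigma$ be the finite set of those $D$ with $\ord_D(f)\neq0$. Then $D\in\Sigma$ if and only if $\sigma(D)\in\Sigma$. As $\sigma$ is surjective on prime divisors, it permutes $\Sigma$. The product of the $e_D$ along each cycle is $1$, so $e_D=1$ for $D\in\Sigma$. Hence $R\notin\Sigma$ and $\Delta\notin\Sigma$, as claimed.

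By the claim, restriction embeds $L$ into $k_0(\Delta)$. So we can choose functions $f_1,\ldots,f_{m-1}\in k_0(X)$, regular at the generic point of $\Delta$, which restrict to a transcendence basis of $k_0(\Delta)/k_0$ and which include a transcendence basis of $L/k_0$. Let $y\in k_0(X)$ be a uniformizer along $\Delta$. The rational map $(f_1,\ldots,f_{m-1},y)$ to $\Aa^m$ is \'etale at the generic point of $\Delta$.

Let $c\in R(\Cc)$ be generic in $R$ over $k_0$. Put $c'=\sigma(c)$, and let $k_1$ be the algebraic closure of $k_0(c')$ in $\Cc$. Let $B$ be the closure of the component through $c'$ of the locus where $f_i=f_i(c')$ for all $i$. This is a curve defined over $k_1$. It is smooth at $c'$, with uniformizer $y$.

Let $h'\in B(\Cc)$ be generic in $B$ over $k_1$. It is a smooth point of $B$, different from $c'$. The values of $f_1,\ldots,f_{m-1},y$ at $h'$ are algebraically independent over $k_0$, so $h'$ is generic in $X$. The values at $h'$ of the elements of $L$ are algebraic over the field generated by $k_0$ and the $f_i(h')=f_i(c')$. So they lie in $k_1$. By Lemma \ref{orbit}(2), $T_{h'}$ is defined over $k_1$. It contains $h'$, and hence it contains $B$.

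Let $C$ be a component of $\sigma^{-1}(B)$ through $c$. Choose $h\in C$ over $h'$ and $\tilde c\in\widetilde C$ over $c$. By Lemma \ref{orbit}(1), $C\subseteq T_{h'}=T_h$. Near $c$, the function $y\circ\sigma$ is a unit times the $e_R$-th power of a local equation of $R$. So its order at $\tilde c$, which is the ramification index of $\widetilde C\to B$, is a positive multiple of $e_R$.
\end{proof}

\begin{prop}\label{etale}
If $\sigma$ is not \'etale, then $(*_2)$ fails on $\mathbf{E}(X)$.
\end{prop}
\begin{proof}
We use the data of Lemma \ref{curve}. Let $e>1$ be the ramification index at $\tilde c$, and let $T=T_h$.

\emph{Step 1: the torsor.} Choose $g\in\Cc(B)^*$ with simple zeros at $\sigma(c)$ and $\sigma(h)$. Let $A=\Cc$, on which the absolute Galois group of $\Cc(B)$ acts through the Kummer character of $g^{1/e}$. For a field extension $F$ of $\Cc(B)$, the space of invariants of $A$ over $F$ is $A$ if $g$ is an $e$-th power in $F$, and it is zero otherwise. Discrete Galois modules over $\Qq$ are semisimple, so $A$ is an injective discrete Galois module. Its direct image $\cJ$ along $\spec\Cc(B)\to X$ is therefore an injective sheaf, supported on $B$. Since $g$ is a uniformizer at $\sigma(c)$, we have
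\[
(\sigma^*\cJ)_c=\cJ_{\sigma(c)}=0.
\]

Let $j:X\setminus\{c\}\to X$ be the inclusion, and let $\cJ'=j_*j^*\sigma^*\cJ$. We get an exact sequence
\[
0\ra\sigma^*\cJ\ra\cJ'\ra c_*(\cJ'_c)\ra0 .
\]
The stalk $\cJ'_c$ is the group of sections of $\sigma^*\cJ$ on the punctured henselization of $X$ at $c$. There the sheaf is supported on finitely many closed points, namely the generic points of the branches of $\sigma^{-1}(B)$ at $c$. So $\cJ'_c$ is the product, over these branches, of the invariants of $A$ over their function fields. On the branch given by $\tilde c$, the function $g$ has order $e$, so it is an $e$-th power, and the corresponding factor is $A$. Choose $t\in\cJ'_c$ with a non-zero component in this factor. The preimage $\cP\subseteq\cJ'$ of $t$ is a $\sigma^*\cJ$-torsor, and $\cP_c=\{t\}$.

Suppose that $(*_2)$ holds. By Proposition \ref{obstruction} and quasi-compactness, there are an affine variety $U$, possibly disconnected, and a surjective \'etale morphism $U\to X$ such that every $(\sigma^n)^*\cP$ has a section over $U$.

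\emph{Step 2: a curve over $U$.} There is a dense open subset $T^\circ\subseteq T$ such that $U\times_XT^\circ\to T^\circ$ is finite. By the definition of $T$, there are $n\geqslant0$ and $h_n\in T^\circ$ with $\sigma^n(h_n)=h$. Let $Z$ be a component of $\sigma^{-n}(C)$ through $h_n$. By Lemmas \ref{orbit}(1) and \ref{curve}(1), we have $Z\subseteq T$. The map of normalizations $\widetilde Z\to\widetilde C$ is finite and surjective, and $U\to X$ is surjective. So some connected component $V$ of the smooth curve $U\times_X\widetilde Z$ has a point $v$ lying over $\tilde c$.

Over the preimage of $T^\circ$, the map $V\to\widetilde Z$ is finite and dominant. Hence $V$ also has a point $v'$ lying over $h_n$. The map $\sigma^{n+1}$ is \'etale at the generic point $h_n$, and $B$ is smooth at $\sigma(h)$. So $Z\to B$ is \'etale at $h_n$, and $V\to B$ is \'etale at $v'$. It follows that $g$ has a simple zero at $v'$. Therefore $A$ has no non-zero invariants over $\Cc(V)$.

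\emph{Step 3: the contradiction.} Let $p$ be the composite $V\to\widetilde Z\to\widetilde C\to X$. It also factors as $V\to U\to X\xrightarrow{\sigma^n}X$. Hence $p^*\cP$ has a global section, which we regard as a section of $p^*\cJ'$. Its germ at $v$ is $t$. The punctured henselization of $V$ at $v$ maps to the branch given by $\tilde c$, on which $t$ is non-zero. So the value of the section at the generic point of $V$ is non-zero. This value is an invariant of $A$ over $\Cc(V)$, which contradicts Step 2.
\end{proof}

\subsection{The Zariski site}
Here the torsor will come from a loop formed by two curves. We use Bertini's theorem in the following form \cite[Theorem 3.3.1]{Laz}: if a morphism from an irreducible variety to a projective space has an image of dimension greater than $l$, then the preimage of a general linear subspace of codimension $l$ is irreducible.

\begin{lemma}\label{bertini}
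Let $\Xi$ be an irreducible quasi-projective complex variety of dimension $m\geqslant2$, and let $S,S'\subset\Xi$ be disjoint finite sets of closed points. Suppose that countably many finite surjective morphisms from irreducible varieties to $\Xi$ are given. Then there is a closed irreducible curve $\Lambda\subset\Xi$, containing $S$ and disjoint from $S'$, whose preimage under each of these morphisms is irreducible.
\end{lemma}
\begin{proof}
We may include the identity among the given morphisms. The hypersurfaces of a fixed large degree passing through $S$ define an embedding of $\Xi\setminus S$ into a projective space. Let $\Lambda$ be the intersection of $\Xi$ with $m-1$ very general such hypersurfaces. It contains $S$ and misses $S'$. By Bertini's theorem, each preimage of $\Lambda\setminus S$ is an irreducible curve. By Krull's principal ideal theorem, the preimages of $\Lambda$ have no isolated points, so they are irreducible too.
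\end{proof}

\begin{prop}\label{zariski}
If $m\geqslant2$ and $\sigma$ is not an automorphism, then $(*_2)$ fails on $\mathbf{Z}(X)$.
\end{prop}
\begin{proof}
Since $X$ is normal, $\sigma$ has degree at least two.

\emph{Step 1: two curves.} Let $\Xi$ be an irreducible component of $X\times_{\sigma,X,\sigma}X$ other than the diagonal. The projections $q_1,q_2:\Xi\to X$ are finite, surjective and distinct. For $i=1,2$, the scheme $\Xi\times_{q_i,X,\sigma^n}X$ is finite and flat over $\Xi$, so all its components have dimension $m$. They dominate the second factor, so there are at most $\deg q_i$ of them. Their number is non-decreasing in $n$, hence it is constant from some $n_0$ on, for both values of $i$.

Choose a component $\Theta_i$ of $\Xi\times_{q_i,X,\sigma^{n_0}}X$, and let $r_i:\Theta_i\to X$ be the second projection. By the choice of $n_0$, all the schemes
\[
\Theta_{i,n}=\Theta_i\times_{r_i,X,\sigma^n}X\qquad(n\geqslant0)
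\]
are irreducible. They are finite and surjective over $\Xi$.

Let $x\in X$ be generic. By Lemma \ref{orbit}(1), there is $a\geqslant1$ such that $\sigma^a$ preserves each component of $T_x$. Put
\[
x'=\sigma^a(x),\qquad p=\sigma^{n_0}(x),\qquad p'=\sigma^{n_0}(x').
\]
We have $p\neq p'$, because $p$ is generic and $\sigma^a$ is not the identity. For $i=1,2$, choose points of $\Theta_i$ which $r_i$ sends to $x$ and to $x'$. Let $S_0\subset\Xi$ be the set of images of these four points. Choose $\xi\in\Xi$ with $q_1(\xi)\notin q_2(S_0\cup\{\xi\})$. We apply Lemma \ref{bertini} to the $\Theta_{i,n}$, with $S=S_0\cup\{\xi\}$ and $S'=q_2^{-1}(q_1(\xi))$, and we obtain a curve $\Lambda$.

Let $C_i=q_i(\Lambda)$, and let $Z_i$ be the image under $r_i$ of the preimage of $\Lambda$ in $\Theta_i$. These curves have the following properties.
\begin{itemize}
\item $\sigma(C_1)=\sigma(C_2)$, and $C_1\neq C_2$, because $q_1(\xi)\in C_1\setminus C_2$.
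\item $Z_i$ contains $x$ and $x'$, and $\sigma^{n_0}(Z_i)=C_i$. In particular, $p,p'\in C_1\cap C_2$.
\item $\sigma^{-n}(Z_i)$ is irreducible for all $n$, being the image of the preimage of $\Lambda$ in $\Theta_{i,n}$.
\end{itemize}

\emph{Step 2: the torsor.} Let $B=\sigma(C_1)$, and let $\cJ$ be the direct image of $\Qq$ from the generic point of $B$. It is an injective sheaf, and $\sigma^*\cJ$ is the direct image of the constant sheaf $\Qq$ on the curve $D=\sigma^{-1}(B)$. Choose an open neighbourhood $O$ of $p$ in $D$ which contains no other point lying on two components of $D$. Let $\varepsilon$ be the locally constant function on $O\setminus\{p\}$ which is $1$ on $C_1$ and $0$ elsewhere. We glue the trivial $\Qq$-torsors on $O$ and on $D\setminus\{p\}$ by means of $\varepsilon$. This defines a $\sigma^*\cJ$-torsor $\cP$ on $X$.

\emph{Step 3: the contradiction.} Suppose that $(*_2)$ holds. By Proposition \ref{obstruction}, there is an open set $U$, containing the generic point of a component of $T_x$, over which every $(\sigma^n)^*\cP$ has a section. The open set $U\cap\sigma^{-a}(U)$ contains the same point. So it contains some $x_n$ with $\sigma^n(x_n)=x$.

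Put $Y_i=U\cap\sigma^{-n}(Z_i)$ and $Y=Y_1\cup Y_2$, and let $\pi:Y\to D$ be the restriction of $\sigma^{n+n_0}$. Each $Y_i$ is irreducible and dominates $C_i$. Both contain $x_n$, which lies over $p$, and $\sigma^a(x_n)$, which lies over $p'$. Hence both $\pi^{-1}(O)$ and $\pi^{-1}(D\setminus\{p\})$ are connected. The torsor $\pi^*\cP$ has a section, so $\varepsilon\circ\pi$ is the difference of two locally constant functions defined on these two sets. It is therefore constant. But it equals $1$ at the generic point of $Y_1$ and $0$ at the generic point of $Y_2$.
\end{proof}
This completes the proof of Theorem \ref{main}.

\begin{example}
The conditions for the two small sites are independent of each other. For $X=\Aa^1$ and $\sigma(z)=z^2$, the sequences $(*_n)$ hold on $\mathbf{Z}(X)$, while $(*_2)$ fails on $\mathbf{E}(X)$. For multiplication by $2$ on a complex abelian surface, they hold on $\mathbf{E}(X)$, while $(*_2)$ fails on $\mathbf{Z}(X)$. For an endomorphism of $\mathbb{P}^m$ of degree at least two, with $m\geqslant2$, the sequence $(*_2)$ fails on both sites. In all these cases, \pext{} holds on $\mathbf{F}(X)$.
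\end{example}

\end{document}
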